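\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\mun}{\mu_{\mathrm{norm}}}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title[The minimum condition number in every degree]{The minimum condition number of polynomials: a formula in every degree and nearly sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shub and Smale asked for explicit polynomials of degree $N$ with condition number at most $N$. Beltr\'an and Lizarte gave a formula for $N=4M^2$, with condition number at most $(19/2)\sqrt{N+1}$. We give a formula for every $N$, with condition number at most $\sqrt N$, and a second family with condition number at most $(0.51496\ldots+o(1))\sqrt N$. We also prove that every polynomial of degree $N$ has condition number greater than $\sqrt{1-2/e}\,\sqrt N=0.51404\ldots\sqrt N$. The recently computed linear term of the minimal logarithmic energy raises this last constant to $0.5148$ for large $N$.
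\end{abstract}

\keywords{Condition number, lacunary polynomials, logarithmic energy, triangular lattice}
\maketitle

\section{Introduction}

\subsection{The problem}
The normalized condition number $\mun(P)$ measures how fast the roots of a polynomial $P$ move on the Riemann sphere when $P$ is perturbed in the Bombieri--Weyl norm; see \eqref{eq:mu}. Shub and Smale \cite{SS93} observed that a random polynomial of degree $N$ has $\mun\leqslant N$ with probability at least $1/2$, and asked for an explicit family with this property. Write
\[
\alpha_N=\inf\{\mun(P):\deg P=N\}.
\]
Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a \cite{BEMO} proved that $\alpha_N$ has order $\sqrt N$. Their constant is unspecified, so their formula is known to meet the bound of Shub and Smale only beyond an unknown degree. This led Beltr\'an and Lizarte to the following question.

\begin{problem}[{\cite[Problem 1.2]{BL20}}]\label{prob}
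Give a formula for polynomials of each degree $N$ with $\mun\leqslant N$, and estimate $\alpha_N$ as $N\to\infty$.
\end{problem}

The main theorem of \cite{BL20} covers the degrees $N=4M^2$, with the bound $\min(N,(19/2)\sqrt{N+1})$. The same paper shows that $\liminf\alpha_N/\sqrt N\leqslant5.647\ldots$ In the other direction, Etayo \cite{Etayo} proved $\liminf\alpha_N/\sqrt N\geqslant e^{C_{\log}}/2$, with $C_{\log}$ as in \eqref{eq:Clog}. This bound is at most $0.4729\ldots$ We know of no later improvement of these results, apart from progress on $C_{\log}$.

\subsection{Main results}
Our first theorem settles the first part of Problem \ref{prob}. We use the convention $0^0=1$.

\begin{theorem}[Main result]\label{th:main}
Given $N\geqslant1$, let $M$ be the least positive integer with $N\leqslant(2M+1)(2M+2)$. Let $E_N$ consist of the numbers
\[
2j(j+1)\quad\text{and}\quad N-2j(j+1),\qquad 0\leqslant j<M,
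\]
together with $\lfloor N/2\rfloor$ if $N>4M^2+M$. Then
\[
P_N(z)=\sum_{k\in E_N}\left(\frac{N^N}{k^k(N-k)^{N-k}}\right)^{1/2}z^k
\]
satisfies $\mun(P_N)\leqslant\sqrt N$.
\end{theorem}

The polynomial $P_N$ has at most $\sqrt N+2$ terms. For example,
\[
P_4=1+z^4,\qquad P_8=1+16z^4+z^8,\qquad P_{16}=1+\tfrac{65536}{729}(z^4+z^{12})+z^{16}.
\]
Since $\alpha_1=1$, no smaller multiple of $\sqrt N$ works for all $N$. For large $N$ one can do better. Define
\[
c_\triangle=\frac{(2\pi)^{5/2}}{3^{3/4}\,\Gamma(1/3)^{9/2}}=0.51496\ldots
\]

\begin{theorem}\label{th:upper}
The polynomials $Q_N$ of Section \ref{sec:Q}, defined for all large $N$, satisfy $\mun(Q_N)\leqslant(c_\triangle+o(1))\sqrt N$.
\end{theorem}

\begin{theorem}\label{th:lower}
For every $N\geqslant1$,
\begin{equation}\label{eq:lower1}
\alpha_N^2\geqslant N\left(1-2\left(1-\frac1N\right)^N\right)>\left(1-\frac2e\right)N.
\end{equation}
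Moreover,
\begin{equation}\label{eq:lower2}
\liminf_{N\to\infty}\frac{\alpha_N^2}{N}\geqslant1-\frac2e+\frac{17}{10e}\left(C_{\log}-\log2+\frac34\right).
\end{equation}
\end{theorem}

The first inequality in \eqref{eq:lower1} is an equality for $N=1,2$. For the second part of Problem \ref{prob} we obtain:

\begin{corollary}\label{cor:main}
We have $0.514\sqrt N<\alpha_N\leqslant\sqrt N$ for all $N$, and
\[
0.51404<\liminf_{N\to\infty}\frac{\alpha_N}{\sqrt N}\leqslant\limsup_{N\to\infty}\frac{\alpha_N}{\sqrt N}\leqslant c_\triangle<0.51497.
\]
With the value of $C_{\log}$ obtained in \cite{OpenAI}, the number $0.51404$ can be replaced by $0.5148$.
\end{corollary}

We conjecture that $\alpha_N/\sqrt N\to c_\triangle$. We do not prove this, nor that the limit exists. The gap left by Corollary \ref{cor:main} is below $0.2\%$, and below $0.04\%$ if \cite{OpenAI} is used.

There is also a consequence for Etayo's Bombieri-type inequality. Let $K_N$ be the least constant such that
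\[
\prod_{i=1}^N\|z-z_i\|\leqslant K_N\sqrt{\frac{e^N}{N+1}}\ \Big\|\prod_{i=1}^N(z-z_i)\Big\|
\]
for all $z_1,\dots,z_N\in\mathbb C$. Then $K_N\leqslant1$ by \cite{Etayo}, and $\limsup K_N\geqslant0.08$ by \cite{BL20}.

\begin{corollary}\label{cor:K}
We have $K_N\geqslant e^{-3/4}$ for all $N$, and $\liminf K_N\geqslant e^{-3/4}/c_\triangle>0.917$.
\end{corollary}

\subsection{Connection with the logarithmic energy}
For points $p_1,\dots,p_N$ of the unit sphere $\Sp$, let $\mathcal E=-\sum_{i\neq j}\log|p_i-p_j|$. B\'etermin and Sandier \cite{BS18} proved that there is a constant $C_{\log}$ with
\begin{equation}\label{eq:Clog}
\min\mathcal E=\left(\tfrac12-\log2\right)N^2-\tfrac12N\log N+C_{\log}N+o(N),
\end{equation}
and that
\begin{equation}\label{eq:BHS}
C_{\log}\leqslant2\log2+\frac12\log\frac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}=-0.0556053\ldots
\end{equation}
The bound $C_{\log}\geqslant\log2-3/4$ is due to Lauritsen \cite{Lau}. It was proved directly on the sphere in \cite{BL23} and improved slightly by Marzo \cite{Marzo}. Equality in \eqref{eq:BHS}, conjectured in \cite{BHS}, is obtained with computer assistance in the recent preprint \cite{OpenAI}; see also the announcement \cite{MS}. We use that equality only for the number $0.5148$.

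Covering the sphere with patches of the triangular lattice is a known way to obtain small energy, see for instance \cite{Stein}. For energy, the few points near the seams are negligible. They cannot be neglected here, because $\mun$ is a maximum over all the roots.

\subsection{The condition number}
Let $P=\sum_{k=0}^Nc_kz^k$ have degree $N$. Its Bombieri--Weyl norm and its normalized condition number are given by $\|P\|^2=\sum_k\binom Nk^{-1}|c_k|^2$ and
\begin{equation}\label{eq:mu}
\mun(P)^2=\frac{N\|P\|^2}{\min_{P(z)=0}D(P,z)},\qquad D(P,z)=\frac{|P'(z)|^2}{(1+|z|^2)^{N-2}}.
\end{equation}
If $\sigma$ is the uniform probability measure on $\Sp$, identified with $\mathbb C\cup\{\infty\}$ by stereographic projection, then
\begin{equation}\label{eq:L2}
\|P\|^2=(N+1)\int\frac{|P(z)|^2}{(1+|z|^2)^N}\,d\sigma .
\end{equation}
See \cite{SS93,BEMO} for these formulas.

\subsection{Idea of the proofs}
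In \cite{BEMO,BL20} one prescribes the roots, and the main work is to estimate $\|P\|$. We prescribe the coefficients of a lacunary polynomial instead, so that $\|P\|$ is an explicit sum. The steps are as follows.
\begin{enumerate}
\item[(A)] At each root, two consecutive terms dominate all the others, and they determine the derivative up to a controlled factor. This is a quantitative use of the Newton polygon in the spirit of Ostrowski \cite{Ost}.
\item[(B)] For $P_N$, the gaps between exponents are $4,8,12,\dots$ from each end. These are the numbers of points on the parallels in \cite{BL20}. One or two central gaps absorb the rest of the degree.
\item[(C)] For $Q_N$, the gaps are constant along long runs, where $Q_N$ resembles the theta function of the triangular lattice. Near the seams between runs we increase the coefficients gradually by a factor $6$. This protects the roots there and has a negligible effect on the norm.
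\item[(D)] For the lower bound we apply Jensen's formula on disjoint caps around the roots. Nearby roots force the caps to shrink. The resulting loss is paid for by the remainder in the smearing argument of Lieb and Narnhofer \cite{LN}, used on the sphere as in \cite{BL23}.
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{sec:desc} describes the two families and Section \ref{sec:comp} carries out (A). Sections \ref{sec:num} and \ref{sec:den} estimate the numerator and the denominator of \eqref{eq:mu} for both families. Step (D) is in Section \ref{sec:caps}, with one estimate left to the appendix. Section \ref{sec:final} proves the results stated above.

\section{Description of the polynomials}\label{sec:desc}

\subsection{Notation}
For real $k\in[0,N]$ put
\[
F(k)=\log\frac{N^N}{k^k(N-k)^{N-k}},\qquad \ell(k)=\frac12\log\frac k{N-k},\qquad v(k)=\frac{k(N-k)}N .
\]
Then $F'=-2\ell$, $\ell'=1/(2v)$ and $(2\cosh\ell(k))^2=N/v(k)$. Put also
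\[
b_k=e^{F(k)/2},\qquad u_k(t)=b_ke^{kt}(1+e^{2t})^{-N/2}.
\]
Since $(\log u_k)'(t)=k-\ell^{-1}(t)$, the function $u_k$ increases up to the value $1$ at $t=\ell(k)$ and decreases afterwards.

Given integers $0=k_0<k_1<\dots<k_m=N$, we call $[k_{j-1},k_j]$ the $j$-th \emph{gap}. Its length is $r_j$ and its midpoint is $\bar k_j$. The functions $u_{k_{j-1}}$ and $u_{k_j}$ agree at
\[
t_j=\frac{F(k_{j-1})-F(k_j)}{2r_j}=\frac1{r_j}\int_{k_{j-1}}^{k_j}\ell(k)\,dk .
\]
We attach three more numbers to the gap:
\[
\Lambda_j=\frac{r_j^2}{v(\bar k_j)},\qquad
x_j=\frac{r_j}{2\min(\bar k_j,N-\bar k_j)},\qquad
G_j=\frac{r_j^2}N\,u_{k_j}(t_j)^2(2\cosh t_j)^2 .
\]
They are unchanged by the reflection $k\mapsto N-k$.

Let $\omega_j$ be the piecewise linear function which is $1$ at $k_j$ and $0$ at $k_{j\pm1}$. Integrating by parts and applying Jensen's inequality to the convex function $1/v$, we get
\begin{equation}\label{eq:hat}
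t_{j+1}-t_j=\int_{k_{j-1}}^{k_{j+1}}\frac{\omega_j(k)}{2v(k)}\,dk\geqslant\frac{r_j+r_{j+1}}{4v(\hat k_j)}\geqslant\frac{r_j+r_{j+1}}N,
\end{equation}
where $\hat k_j=(k_{j-1}+k_j+k_{j+1})/3$.

\subsection{The gaps of $P_N$}
Write $H=4M(M-1)$ and $R=N-H$. If $M\geqslant2$, then $2M+1\leqslant R\leqslant10M+2$. From each end, $E_N$ has \emph{polar} gaps of lengths $4,8,\dots,4(M-1)$. Between them there is one \emph{central} gap of length $R$ if $R\leqslant5M$. Otherwise there are two, of lengths $\lfloor R/2\rfloor$ and $\lceil R/2\rceil$. For $N\geqslant6$, the length $r$ of any central gap satisfies
\begin{equation}\label{eq:central}
2M+1\leqslant r\leqslant5M+1,\qquad N\leqslant H+2r+1 .
\end{equation}
For $M\geqslant2$, we call a central gap \emph{long} if $r\geqslant4M+2$.

\subsection{The polynomials $Q_N$}\label{sec:Q}
Let $N$ be large and put
\[
\lambda=(2\pi\sqrt3)^{1/2},\qquad L=\lfloor N^{1/12}\rfloor,\qquad H_0=2L^3(L^3+1).
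\]
Take the \emph{polar} exponents $2j(j+1)$ and $N-2j(j+1)$, for $0\leqslant j\leqslant L^3$. The others are produced in \emph{runs}. A run starting at $k$ consists of $L^2$ steps of length $\lfloor\lambda\sqrt{v(k)}\rfloor$. The first run starts at $H_0$, and each later run starts where the previous one ends. We stop at the last point not exceeding $N-H_0$, and we move that point to $N-H_0$.

Let $k_0<\dots<k_m$ be the resulting exponents. Mark the index $j$ if $k_j$ is polar or starts a run, and let $\Delta_j$ be the distance from $j$ to the nearest marked index. Define
\[
Q_N(z)=\sum_{j=0}^m(-1)^{j(j+1)/2}a_jb_{k_j}z^{k_j},\qquad a_j=6^{\max(0,\,1-\Delta_j/L)} .
\]

On $[H_0,N-H_0]$ we have $v\geqslant L^6$ and $|v'|\leqslant1$, so $v$ changes by a factor $1+O(1/L)$ along a run. Therefore the gaps in this interval satisfy, uniformly,
\begin{equation}\label{eq:inner}
x_j=o(1),\qquad \Lambda_j=\lambda^2+o(1),
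\end{equation}
except that for the last one we only have $\lambda^2-o(1)\leqslant\Lambda_j\leqslant4\lambda^2+o(1)$. The polar gaps have $\Lambda_j=8+o(1)$.

\section{Comparison of a lacunary polynomial with its two largest terms}\label{sec:comp}

\begin{lemma}\label{lem:zeros}
Let $P=\sum_{j=0}^mc_jz^{k_j}$, with $m\geqslant2$ and all $c_j\ne0$. Put $\tau_j=r_j^{-1}\log|c_{j-1}/c_j|$ and assume that
\begin{equation}\label{eq:S}
\min(r_j,r_{j+1})(\tau_{j+1}-\tau_j)\geqslant3,\qquad1\leqslant j<m.
\end{equation}
Let $\Gamma_j=r_j\min_{i\neq j}|\tau_i-\tau_j|\geqslant3$. Let $z$ be a root of $P$, $t=\log|z|$ and $T_i=|c_iz^{k_i}|$. Then there is $j\in\{1,\dots,m\}$ such that $r_j|t-\tau_j|\leqslant0.112$ and
\[
|zP'(z)|\geqslant\left(0.94-\frac{0.36}{\Gamma_j}\right)r_j\max(T_{j-1},T_j).
\]
Moreover, with an absolute constant $C$ and for all $-j\leqslant n\leqslant m-j$,
\begin{equation}\label{eq:tails}
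\left(1+\frac{|k_{j+n}-k_j|}{r_j}\right)T_{j+n}\leqslant C(1+|n|)e^{-3|n|}\,T_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $T_i/T_{i-1}=e^{r_i(t-\tau_i)}$. Choose $j$ with $\tau_j\leqslant t\leqslant\tau_{j+1}$, where $\tau_0=-\infty$ and $\tau_{m+1}=\infty$. Let $A=T_{j-1}/T_j$ and $B=T_{j+1}/T_j$, a missing term being $0$. By \eqref{eq:S}, for $n\geqslant0$,
\[
AB\leqslant e^{-3},\qquad T_{j-1-n}\leqslant e^{-3n}T_{j-1},\qquad T_{j+1+n}\leqslant e^{-3n}T_{j+1}.
\]
Thus $P(z)=0$ forces $A+B\geqslant1-e^{-3}$. Replacing $P$ by $z^NP(1/z)$ if necessary, we may assume $A\geqslant B$. Then $A\geqslant0.47$ and $A+e^{-3}/A\geqslant1-e^{-3}$, which give $A\geqslant0.8945$. With $\epsilon=0.112$, it follows that $0\leqslant r_j(t-\tau_j)\leqslant\epsilon$ and $B\leqslant e^{\epsilon-3}$.

Since $P(z)=0$, we have $zP'(z)=\sum_i(k_i-k_{j-1})c_iz^{k_i}$. The term $i=j$ has modulus $r_jT_j$. We bound the others, writing $\rho=T_i/T_j$ and using that $\rho\log(1/\rho)$ increases on $(0,1/e)$.

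For $i=j+n$ with $n\geqslant1$, put $w=(k_i-k_j)/r_j$. Then $\rho\leqslant e^{\epsilon-3n}$, and also $\rho\leqslant e^{-(k_i-k_j)(\tau_{j+1}-t)}\leqslant e^{-w(\Gamma_j-\epsilon)}$. Hence
\[
(1+w)\rho\leqslant e^{\epsilon-3n}\left(1+\frac{3n-\epsilon}{\Gamma_j-\epsilon}\right).
\]
For $i=j-1-n$ with $n\geqslant1$, put $w=(k_{j-1}-k_i)/r_j$. Then $\rho\leqslant e^{-3n}$ and $\rho\leqslant e^{-w\Gamma_j}$, so $w\rho\leqslant3ne^{-3n}/\Gamma_j$. These bounds give \eqref{eq:tails}. Their sum over $n\geqslant1$ is at most
\[
0.0587+\frac{0.1785}{\Gamma_j-\epsilon}+\frac{0.1655}{\Gamma_j}\leqslant0.06+\frac{0.36}{\Gamma_j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
For every gap,
\[
G_j\geqslant\Lambda_j\exp\left(-\frac{\Lambda_j}8\Big(1+\frac{x_j^2}2\Big)\right).
\]
If $x_j\leqslant3/5$, then $x_j^2/2$ can be replaced by $x_j^2/4$.
\end{lemma}

\begin{proof}
We drop the index $j$ where possible, and assume by symmetry that $\bar k\leqslant N/2$. Let $y=r/(2(N-\bar k))\leqslant x$, so that $\Lambda=4\bar kx^2+4(N-\bar k)y^2$. Define
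\begin{align*}
\psi(x)&=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}2=\sum_{n\geqslant1}\frac{x^{2n}}{2n(2n-1)},\\
\delta(x)&=-\frac12\int_{-1}^1\log(1+xs)\,ds=\sum_{n\geqslant1}\frac{x^{2n}}{2n(2n+1)}.
\end{align*}
Then $\ell(\bar k)-t_j=(\delta(x)-\delta(y))/2\in[0,\delta(x)/2]$. In particular $t_j\leqslant\ell(\bar k)\leqslant0$, so $(2\cosh t_j)^2\geqslant N/v(\bar k)$ and $G\geqslant\Lambda u_{k_j}(t_j)^2$. Next,
\[
u_{k_j}(t_j)^2=u_{k_{j-1}}(t_j)u_{k_j}(t_j)=u_{\bar k}(t_j)^2e^{-\bar k\psi(x)-(N-\bar k)\psi(y)}.
\]
On $[t_j,\ell(\bar k)]$ we have $(\log u_{\bar k}^2)''=-4v(\ell^{-1}(t))\geqslant-4\bar k$. Hence $\log u_{\bar k}(t_j)^2\geqslant-\bar k\delta(x)^2/2$.

Finally, $x^{-4}(\psi(x)+\delta(x)^2/2-x^2/2)$ is increasing. It equals $0.240\ldots<1/4$ at $x=1$ and $0.116\ldots<1/8$ at $x=3/5$. Applying this to $x$ and to $y$ gives both claims.
\end{proof}

\begin{prop}\label{prop:den}
Let $P=\sum_j\pm a_jb_{k_j}z^{k_j}$ with $a_j>0$ and $|\log(a_j/a_{j-1})|\leqslant0.008$. Assume \eqref{eq:S}, and that all $\Lambda_j\geqslant1$. If $z$ and $j$ are as in Lemma \ref{lem:zeros}, then
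\begin{equation}\label{eq:Dfirst}
D(P,z)\geqslant\left(\frac{|zP'(z)|}{r_j\max(T_{j-1},T_j)}\right)^2\min(a_{j-1},a_j)^2e^{-0.24/r_j}NG_j .
\end{equation}
In particular $D(P,z)\geqslant\min(a_{j-1},a_j)^2\beta_jNG_j$, where
\[
\beta_j=(0.94-0.36/\Gamma_j)^2e^{-0.24/r_j}.
\]
\end{prop}

\begin{proof}
We have $\tau_j=t_j+r_j^{-1}\log(a_{j-1}/a_j)$, so $r_j|t-t_j|\leqslant0.12$. By concavity, $v\leqslant2v(\bar k_j)$ on the gap. Therefore
\[
r_j(\ell(k_j)-t_j)=\int_{k_{j-1}}^{k_j}\frac{k-k_{j-1}}{2v(k)}\,dk\geqslant\frac{\Lambda_j}8>0.12,
\]
and likewise $r_j(t_j-\ell(k_{j-1}))>0.12$. So $t\in[\ell(k_{j-1}),\ell(k_j)]$. On this interval $u_{k_{j-1}}$ decreases and $u_{k_j}$ increases, whence $\max(u_{k_{j-1}}(t),u_{k_j}(t))\geqslant u_{k_j}(t_j)$. Also $\cosh t\geqslant e^{-0.12/r_j}\cosh t_j$. Now use
\[
D(P,z)=|zP'(z)|^2(1+e^{2t})^{-N}(2\cosh t)^2.\qedhere
\]
\end{proof}

We will need three values. Always $\Gamma_j\geqslant3$, and
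\begin{equation}\label{eq:beta}
\beta_j\geqslant\begin{cases}0.62&\text{if }r_j\geqslant3,\\0.633&\text{if }r_j\geqslant4,\\0.73&\text{if }r_j\geqslant10\text{ and }\Gamma_j\geqslant4.8.\end{cases}
\end{equation}

\section{The numerator of the condition number}\label{sec:num}

Let $n(k)=\|b_kz^k\|^2=b_k^2/\binom Nk$. Then $n(0)=1$ and $n(k)=n(N-k)$. For $1\leqslant k\leqslant N/2$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
n(k)\leqslant\sqrt{2\pi v(k)}\,e^{1/(6k)}\leqslant\sqrt{2\pi(k+\tfrac12)(1-k/N)}.
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:middle}
n(\lfloor N/2\rfloor)\leqslant\sqrt{\pi/2}\,(N+\tfrac12)/\sqrt N .
\end{equation}

\begin{prop}\label{prop:normP}
Let $M\geqslant2$. Then $\|P_N\|^2\leqslant0.93N$. If there is a long gap, then $\|P_N\|^2\leqslant0.768N$.
\end{prop}

\begin{proof}
By \eqref{eq:stirling}, $n(2j(j+1))\leqslant\sqrt\pi(2j+1)\sqrt{1-2j(j+1)/N}$. For $j=0$ the right side exceeds the left by $\sqrt\pi-1$. We have
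\[
\sum_{j<M}(2j+1)=M^2,\qquad\sum_{j<M}(2j+1)\,2j(j+1)=M^2(M^2-1).
\]
We use $\sqrt{1-s}\leqslant(7-4s)/(4\sqrt3)$, then $4M^4/N\geqslant2M^2-N/4$ and $4M^2/N\leqslant16/13$:
\begin{align*}
2\sum_{j<M}n(2j(j+1))&\leqslant\frac{\sqrt\pi}{2\sqrt3}\left(7M^2-\frac{4M^4}N+\frac{4M^2}N\right)-2(\sqrt\pi-1)\\
&\leqslant2.56M^2+0.128N-0.9 .
\end{align*}

If there is one central gap, this bounds $\|P_N\|^2$. It is at most $0.93N$ because $N\geqslant4M^2-2M+1$. It is at most $0.768N$ if the gap is long, because then $N\geqslant4M^2$.

If there are two central gaps, then $N\geqslant4M^2+M+1\geqslant19$, and \eqref{eq:middle} gives
\[
\|P_N\|^2\leqslant2.56M^2+0.128N+1.26\sqrt N-0.75 .
\]
The difference between $0.93N$ and this bound increases with $N$. At $N=4M^2+M+1\leqslant(2M+\frac12)^2$ it is at least $0.648M^2-1.718M+0.922>0$. If a gap is long, then $4M^2+4M+3\leqslant N\leqslant(2M+\frac32)^2$, and so
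\[
2.56M^2+1.26\sqrt N-0.75\leqslant2.56M^2+2.52M+1.14\leqslant0.64N.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:normQ}
We have $\|Q_N\|^2\leqslant(\sqrt{2\pi}/\lambda+o(1))N$.
\end{prop}

\begin{proof}
The polar exponents contribute $O(L^6)=O(\sqrt N)$ to $\sum a_j^2n(k_j)$. For the others, \eqref{eq:stirling} and \eqref{eq:inner} give $n(k_j)\leqslant(\sqrt{2\pi}/\lambda+o(1))r_j$, and $\sum r_j\leqslant N$. The indices with $a_j\neq1$ form a proportion $O(1/L)$ of each complete run, and the last run has total length $O(L^2\sqrt N)$. So these indices contribute $o(N)$.
\end{proof}

\section{The denominator of the condition number}\label{sec:den}

\begin{lemma}\label{lem:spacing}
For $N\geqslant6$, the polynomial $P_N$ satisfies \eqref{eq:S}.
\end{lemma}

\begin{proof}
Here $\tau_j=t_j$. Let $\gamma$ denote the left side of \eqref{eq:S} for two adjacent gaps. Up to reflection there are four cases.

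(a) \emph{Polar gaps of lengths $4j$ and $4j+4$, with $j\geqslant2$.} We have $v(\hat k_j)\leqslant\hat k_j=2j^2+2j+4/3$. So \eqref{eq:hat} gives $\gamma\geqslant4j(2j+1)/\hat k_j\geqslant3$.

(b) \emph{The first gap, of length $4$, and a gap of length $r\geqslant5$.} Inserting $1/v(k)\geqslant1/k+1/N$ in the integral in \eqref{eq:hat}, we get
\[
\gamma\geqslant\frac{2(4+r)}r\log\frac{4+r}4+\frac{4+r}N .
\]
The first term increases with $r$ and exceeds $3$ for $r\geqslant6$. The case $r=5$ occurs only for $N=13,19$, and then $\gamma\geqslant2.91+9/19$.

(c) \emph{Two central gaps.} By \eqref{eq:hat}, $\gamma\geqslant\lfloor R/2\rfloor R/N$. For $M=1$ this is $\lfloor N/2\rfloor\geqslant3$. For $M\geqslant2$ it is at least $3$ whenever $R(R-7)\geqslant24M(M-1)$. As $R\geqslant5M+1$, this holds unless $M=2$ and $R=11$. In that case $N=19$ and $\gamma=\frac{11}{12}(F(9)-F(4))=3.08\ldots$

(d) \emph{A polar gap of length $4J$, with $J=M-1\geqslant2$, and a central gap of length $r$.} By \eqref{eq:hat}, $\gamma\geqslant\min(4J,r)(4J+r)/N$. If $r\geqslant4J$, then \eqref{eq:central} gives
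\[
4J(4J+r)-3N\geqslant4J^2-12J-3+r(4J-6)\geqslant20J^2-36J-3>0 .
\]
If $r<4J$ and there is one central gap, then $N=H+r$ and $r(4J+r-3)\geqslant6J(2J+3)\geqslant3H$. If $r<4J$ and there are two, then $4J+r\geqslant R$, so $r(4J+r)\geqslant\lfloor R/2\rfloor R\geqslant3N$ as in (c).
\end{proof}

\begin{lemma}\label{lem:G}
Let $M\geqslant2$. Every gap of $P_N$ has $\Lambda_j\geqslant3$. A gap which is not long has $G_j\geqslant1.48$. A long gap has $G_j\geqslant1.098$ and $\Gamma_j\geqslant4.8$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:gap}. Its bound is log-concave in $\Lambda$, so on an interval of values of $\Lambda$ it suffices to check the endpoints.

A polar gap of length $4j$ has $x=1/j$ and $\Lambda=8N/(N-2j^2)\in[8,16]$. For $j\geqslant2$ we get $G\geqslant16e^{-17/8}>1.9$. For $j=1$ we have $\Lambda\leqslant104/11$, and so $G\geqslant1.6$.

A central gap of length $r$ has, by \eqref{eq:central},
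\[
x=\frac r{H+r}\leqslant\frac{11}{19}<0.58,\qquad
\Lambda=\frac{2r^2}{H+r}+\frac{2r^2}{H+2R-r}\geqslant\frac{4r^2}N\geqslant3 .
\]
At $\Lambda=3$ the bound of Lemma \ref{lem:gap} exceeds $1.9$. If $r\leqslant4M+1$, then $x\leqslant9/17$ and $\Lambda\leqslant4r^2/(H+r)\leqslant324/17$. These values give $G\geqslant1.48$.

Now let the gap be long. We claim that $\Lambda+5x\leqslant25$. With one central gap, this reads $4r(r-5)\leqslant100M(M-1)$, which holds since $r\leqslant5M$. With two, $R\geqslant2r-1$ and so
\[
\Lambda+5x\leqslant\frac{2r^2+5r}{H+r}+\frac{2r^2}{H+3r-2}.
\]
The right side increases with $r$. At $r=5M+1$ it equals
\[
25+\frac{32.5M-5.5}{4M^2+M+1}-\frac{117.5M+10.5}{4M^2+11M+1}.
\]
This is less than $25$, because the second denominator is at most three times the first.

At $\Lambda=25-5x$, the logarithm of the bound of Lemma \ref{lem:gap} is
\[
\log(25e^{-25/8})+\log\Big(1-\frac x5\Big)+\frac{5x}8-\frac{(25-5x)x^2}{32}.
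\]
For $x\leqslant0.58$ the last three terms add up to at least $(-0.213+0.625-0.401)x\geqslant0$. Hence $G\geqslant25e^{-25/8}>1.098$.

Finally, both neighbours of a long gap have length at least $4M-4$. By \eqref{eq:hat} and \eqref{eq:central},
\[
\Gamma_j\geqslant\frac{r(r+4M-4)}{H+2r+1}\geqslant\frac{(4M+2)(8M-2)}{4M^2+4M+5}\geqslant4.8.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:denQ}
Let $q=-e^{-\pi\sqrt3}$ and
\[
G_\triangle=\lambda^2e^{-\lambda^2/8}\prod_{n\geqslant1}(1-q^n)^6=2.865\ldots
\]
Then $D(Q_N,z)\geqslant(G_\triangle-o(1))N$, uniformly over the roots $z$ of $Q_N$.
\end{prop}

\begin{proof}
We have $|\log(a_j/a_{j-1})|=O(1/L)$, and hence $r_j(\tau_j-t_j)=o(1)$. We first check \eqref{eq:S}. For two polar gaps the three weights $a_i$ involved are equal, and cases (a) and (b) of Lemma \ref{lem:spacing} apply. For any other pair, both lengths are at least $(\sqrt8-o(1))\sqrt{v(\hat k_j)}$. By \eqref{eq:hat}, the left side of \eqref{eq:S} is then at least $4-o(1)$. So Proposition \ref{prop:den} applies for large $N$.

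Take a sequence of degrees $N\to\infty$ and roots $z=z_N$, and let $j=j_N$ be given by Lemma \ref{lem:zeros}. Passing to a subsequence, we may assume that $\Delta_j$ is bounded or tends to infinity.

Suppose that $\Delta_j$ is bounded. Then $a_{j-1},a_j\to6$. By Lemma \ref{lem:gap}, every gap has $G_j\geqslant4\lambda^2e^{-\lambda^2/2}-o(1)>0.18$. Since $36\cdot0.633\cdot0.18>4$, we get $D(Q_N,z)\geqslant4N$ for large $N$.

Suppose that $\Delta_j\to\infty$, and write $r=r_j$. For each fixed $n$ we eventually have $k_{j+n}=k_j+nr$. Also $r(\tau_{j+n}-\tau_j)\to n\lambda^2/2=n\pi\sqrt3$, by \eqref{eq:hat} and \eqref{eq:inner}. Put $w_N=(-1)^jz^re^{-r\tau_j}$. Along a further subsequence $w_N\to w$, with $|\log|w||\leqslant0.112$. Denoting the coefficients of $Q_N$ by $c_i$, the choice of signs gives
\[
\frac{c_{j+n}z^{k_{j+n}}}{c_jz^{k_j}}\longrightarrow q^{n(n+1)/2}w^n\qquad(n\in\mathbb Z).
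\]
By \eqref{eq:tails} and dominated convergence,
\[
\Theta(w)=0\qquad\text{and}\qquad\frac{|zQ_N'(z)|}{rT_j}\to|w\Theta'(w)|,
\]
where, by Jacobi's triple product identity,
\[
\Theta(w)=\sum_{n\in\mathbb Z}q^{n(n+1)/2}w^n=\prod_{n\geqslant1}(1-q^n)(1+q^nw)(1+q^{n-1}w^{-1}).
\]
The only zero of $\Theta$ in our annulus is $w=-1$, and $|\Theta'(-1)|=\prod(1-q^n)^3$. In particular $T_{j-1}/T_j\to1$. We also have $a_i\geqslant1$, $r\to\infty$ and $G_j\geqslant\lambda^2e^{-\lambda^2/8}-o(1)$. The claim now follows from \eqref{eq:Dfirst}.
\end{proof}

\section{Comparison with spherical caps}\label{sec:caps}

In this section $P$ is any polynomial of degree $N\geqslant2$ with simple roots $z_i$, and $p_i$ are the corresponding points of $\Sp$. Put $s(p,p')=|p-p'|^2/4$. In stereographic coordinates
\[
s(p,p')=\frac{|z-z'|^2}{(1+|z|^2)(1+|z'|^2)},
\]
and the cap $\{s(\cdot,p)<s\}$ has measure $s$. Placing $p$ at $z=0$ shows that the mean of $\log s(\cdot,p')$ on the circle $\{s(\cdot,p)=s\}$ is
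\begin{equation}\label{eq:mean}
\log\max(s,s')+\log(1-\min(s,s')),\qquad s'=s(p,p').
\end{equation}
Define
\[
h(p)=\log\frac{|P(z)|^2}{(1+|z|^2)^N}=\text{const}+\sum_i\log s(p,p_i),\qquad\bar h=\int h\,d\sigma,
\]
and $h_i=\lim_{p\to p_i}(h(p)-\log s(p,p_i))=\log D(P,z_i)$.

The model for $h$ near a root is $\phi(s)=\log s+(N-1)\log(1-s)$, which attains its maximum $\phi_*$ at $s=1/N$. Let $g=\phi-\phi_*$ on $(0,1/N]$ and $g=0$ on $[1/N,1]$. With $s_{ij}=s(p_i,p_j)$, put
\begin{equation}\label{eq:X}
X=\bar h-\frac1N\sum_ih_i-N\int_0^{1/N}\phi=-N-\frac1N\sum_{i\ne j}\log s_{ij}-N\int_0^{1/N}\phi .
\end{equation}
Let $\nu_i$ be the uniform probability measure on the cap of measure $1/N$ centred at $p_i$. If $d=d_{ij}$ is the geodesic distance from $p_i$ to $p_j$, set
\[
V(d)=|g(s_{ij})|+\int|g(s(p,p_i))|\,d\nu_j(p).
\]
The next lemma is the smearing inequality of \cite{LN,BL23}, with its remainder retained.

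\begin{lemma}\label{lem:LN}
We have $X\geqslant\frac1N\sum_{i\neq j}V(d_{ij})\geqslant0$.
\end{lemma}

\begin{proof}
Let $\kappa=N\int_0^{1/N}\log(1-s)\,ds=-(N-1)\log(1-1/N)-1$. Integrating \eqref{eq:mean},
\[
\int\log s(p,p')\,d\nu_i(p')=\log s(p,p_i)-g(s(p,p_i))+\kappa .
\]
So $I_{ij}=\iint\log s\,d\nu_i\,d\nu_j$ equals $\log s_{ij}+2\kappa+V(d_{ij})$ for $i\ne j$, and $I_{ii}=\phi_*-(N-2)\kappa$. The measure $\sigma$ minimizes the logarithmic energy among probability measures, and $\iint\log s\,d\sigma\,d\sigma=-1$. Hence $\sum_{i,j}I_{ij}\leqslant-N^2$, that is,
\[
\sum_{i\neq j}\big(\log s_{ij}+V(d_{ij})\big)+N(\phi_*+N\kappa)\leqslant-N^2 .
\]
It remains to note that $\phi_*+N\kappa=N\int_0^{1/N}\phi$.
\end{proof}

Let $\Psi(y)=e^y-1-y\geqslant0$, and define
\[
W(d)=N\int_{\sin^2(d/4)}^1\Psi(g(s))\,ds .
\]
Let $d_i=\min_{j\neq i}d_{ij}$.

\begin{prop}\label{prop:caps}
We have
\[
\mun(P)^2\geqslant N\Big(1-2\Big(1-\frac1N\Big)^N\Big)+(N+1)\Big(1-\frac1N\Big)^{N-1}\Big(X-\frac1N\sum_iW(d_i)\Big).
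\]
\end{prop}

\begin{proof}
Scale $P$ so that $\min_ih_i=0$. By \eqref{eq:mu} and \eqref{eq:L2}, $\mun(P)^2=N(N+1)\int e^h\,d\sigma$.

Put $s_i=\min(1/N,\sin^2(d_i/4))$. The caps $\{s(\cdot,p_i)<s_i\}$ are disjoint. By \eqref{eq:mean}, for $s<s_i$ the mean of $h$ on the circle $\{s(\cdot,p_i)=s\}$ is $h_i+\phi(s)$. Since $\Psi$ is nonnegative and convex,
\[
\int\Psi(h-\phi_*)\,d\sigma\geqslant\sum_i\int_0^{s_i}\Psi(h_i+g(s))\,ds\geqslant\sum_i\int_0^{s_i}\Psi(g(s))\,ds-\frac1N\sum_ih_i .
\]
The last step uses $\Psi'\geqslant-1$, $h_i\geqslant0$ and $s_i\leqslant1/N$. Therefore
\begin{align*}
e^{-\phi_*}\int e^h\,d\sigma&=1+\bar h-\phi_*+\int\Psi(h-\phi_*)\,d\sigma\\
&\geqslant N\int_0^{1/N}\big(1+g+\Psi(g)\big)\,ds+X-\frac1N\sum_iW(d_i).
\end{align*}
Now $1+g+\Psi(g)=e^{\phi-\phi_*}$ on $(0,1/N]$, and
\[
N(N+1)\int_0^{1/N}s(1-s)^{N-1}ds=1-2(1-1/N)^N .
\]
Multiplying by $N(N+1)e^{\phi_*}=(N+1)(1-1/N)^{N-1}$ finishes the proof.
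\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $N\leqslant5$ we have $P_N=1+z^N$ and $\mun(P_N)^2=2^{N-1}/N\leqslant N$.

For $N\geqslant6$, all $\Lambda_j\geqslant3$, by \eqref{eq:central} and Lemma \ref{lem:G}. By \eqref{eq:mu}, Lemma \ref{lem:spacing} and Proposition \ref{prop:den}, it is enough to show that $\beta_jNG_j\geqslant\|P_N\|^2$ for every gap.

If $6\leqslant N\leqslant12$, there are two gaps, of lengths $r\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$. By definition $NG_j=r^2\rho^{-1}(1+\rho)^{2-N}$, where $\rho=b_r^{-2/r}$. Rounding down, we find
\[
\begin{array}{c|ccccccc}
N&6&7&8&9&10&11&12\\\hline
\min_jNG_j&14.7&14.0&16.7&14.4&16.7&13.5&15.4
\end{array}
\]
So $\beta_jNG_j\geqslant0.62\cdot13.5>8$, while $\|P_N\|^2<6.6$ by \eqref{eq:middle}.

If $N\geqslant13$, we use \eqref{eq:beta}, Lemma \ref{lem:G} and Proposition \ref{prop:normP}. A gap which is not long has $\beta_jG_j\geqslant0.633\cdot1.48>0.93$. A long gap has $\beta_jG_j\geqslant0.73\cdot1.098>0.768$.
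\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Propositions \ref{prop:normQ} and \ref{prop:denQ} give
\[
\limsup_{N\to\infty}\frac{\mun(Q_N)^2}N\leqslant\frac{\sqrt{2\pi}}{\lambda G_\triangle}.
\]
In terms of Dedekind's eta function, $G_\triangle=\lambda^2|\eta(e^{i\pi/3})|^6$. The classical value $|\eta(e^{i\pi/3})|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$ shows that the right side is $c_\triangle^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The case $N=1$ is immediate, and $\mun=\infty$ if there is a multiple root. Otherwise, Lemmas \ref{lem:LN} and \ref{lem:WV}(i) give $\frac1N\sum W(d_i)\leqslant X$. So Proposition \ref{prop:caps} yields \eqref{eq:lower1}.

Using Lemma \ref{lem:WV}(ii) instead, we get
\[
X-\frac1N\sum_iW(d_i)\geqslant\frac{17}{20}X-o(1).
\]
In \eqref{eq:X} we have $-\sum_{i\ne j}\log s_{ij}=2\mathcal E+N(N-1)\log4$ and $N\int_0^{1/N}\phi=-\log N-\frac32+o(1)$. Hence \eqref{eq:Clog} gives $X\geqslant2(C_{\log}-\log2+\frac34)-o(1)$, uniformly in $P$. Proposition \ref{prop:caps} now yields \eqref{eq:lower2}.
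\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Combine the three theorems. If equality holds in \eqref{eq:BHS}, the right side of \eqref{eq:lower2} is $0.265021\ldots$, which exceeds $0.5148^2=0.265019\ldots$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
We follow the link between $K_N$ and $\mun$ found in \cite{Etayo}. Directly, $K_1=\sqrt{2/e}$. For $N\geqslant2$ and monic $P$ with simple roots,
\[
e^{\bar h}=e^{-N}\prod_i(1+|z_i|^2)\leqslant\frac{K_N^2\|P\|^2}{N+1}.
\]
On $[0,1/N]$ we have $\phi(s)\geqslant\log s-Ns$. So $X\geqslant0$ implies $\min h_i\leqslant\bar h+\log N+3/2$. By \eqref{eq:mu}, $K_N\geqslant e^{-3/4}\sqrt{N+1}/\mun(P)$. Take for $P$ the monic multiples of $P_N$ and $Q_N$.
\end{proof}

\appendix
\section{The loss caused by nearby roots}

\begin{lemma}\label{lem:WV}
With the notation of Section \ref{sec:caps}:
\begin{enumerate}
\item[(i)] $W(d)\leqslant V(d)$ for all $N\geqslant2$ and $0<d\leqslant\pi$;
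\item[(ii)] $W(d)\leqslant\frac3{20}V(d)+o(1)$ as $N\to\infty$, uniformly in $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the radius of a cap of measure $1/N$, so that $\sin^2(\theta/2)=1/N$. If $d\geqslant2\theta$, then $W(d)=0$. Assume from now on that $d<2\theta$.

(i) For $d/2\leqslant\rho<\theta$, consider the circle of radius $\rho$ about $p_i$. Let $s=\sin^2(\rho/2)$, and let $f$ be the proportion of this circle that lies in the support of $\nu_j$. Then $V(d)\geqslant N\int f|g|\,ds$, so it is enough to prove $\Psi(g(s))\leqslant f\,|g(s)|$.

Put $\xi=\rho^2/\theta^2$ and $y=\sqrt{\xi(2-\xi)}\in(0,1)$. The exponential map at $p_i$ is $1$-Lipschitz. So the point of the circle at angle $\omega$ from the direction of $p_j$ has squared distance to $p_j$ at most
\[
(\rho-d)^2+\rho d\,\omega^2\leqslant\rho^2(1+2\omega^2).
\]
Hence $f=1$ or
\[
\pi^2f^2\geqslant\frac{1-\xi}{2\xi}\geqslant\frac{(1-\xi)^2}{\xi(2-\xi)}=\frac{1-y^2}{y^2}.
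\]
Since $y^2(1-y)\leqslant\min(y/4,\,4/27)\leqslant(1+y)/10$, in both cases $f\geqslant1-y$.

On the other hand $\xi\leqslant Ns\leqslant1$, and Bernoulli's inequality gives
\[
e^{g(s)}=Ns\Big(\frac{1-s}{1-1/N}\Big)^{N-1}\geqslant Ns(2-Ns)\geqslant y^2 .
\]
Therefore $\Psi(g)/|g|=1-(1-e^g)/|g|\leqslant1-e^{g/2}\leqslant1-y\leqslant f$.

(ii) Let $g_\infty(x)=\log x+1-x$ for $0<x\leqslant1$, and $g_\infty(x)=0$ for $x\geqslant1$. Then $g(x/N)=g_\infty(x)+O(1/N)$ uniformly. Write $d=2\theta\sqrt\zeta$ with $0<\zeta<1$, and rescale the sphere near $p_i$ by $1/\theta$. Uniformly in $\zeta$ we get
\begin{align*}
W(d)&=\int_\zeta^1\Psi(g_\infty(x))\,dx+o(1),\\
V(d)&=|g_\infty(4\zeta)|+\mathbb E\,\big|g_\infty(|2\sqrt\zeta+Y|^2)\big|+o(1),
\end{align*}
where $Y$ is uniformly distributed in the unit disk of $\mathbb C$.

Let $Y'$ be an independent copy of $Y$ and put $S=|Y-Y'|^2/4$. We have $\mathbb E\log|w-Y'|^2=\log|w|^2+|g_\infty(|w|^2)|$ for $w\neq0$. Using this twice, and then the rotation invariance of $Y-Y'$, the main term of $V(d)$ equals
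\[
\mathbb E\log\frac{|2\sqrt\zeta+Y-Y'|^2}{4\zeta}=\mathbb E\log^+\frac S\zeta=\int_\zeta^1\mathbb P(S>x)\,\frac{dx}x .
\]
So (ii) follows from two inequalities on $(0,1)$:
\[
x\,\Psi(g_\infty(x))\leqslant\tfrac3{20}(1-x)^4,\qquad(1-x)^4\leqslant\mathbb P(S>x).
\]

For the first one, put $w=1-x$. Then
\[
\Psi(g_\infty(x))=\sum_{n\geqslant4}\Big(\frac1n-\frac{n-1}{n!}\Big)w^n=\frac{w^4}8+\frac{w^5}6+\frac{23w^6}{144}+\frac{17w^7}{120}+\cdots,
\]
and all later coefficients are below $3/20$. Hence
\[
\Psi(g_\infty(x))-\frac3{20}\,\frac{w^4}{1-w}\leqslant w^4\Big(-\frac1{40}+\frac w{60}+\frac{w^2(7-6w)}{720}\Big)\leqslant0 .
\]

For the second one, the formula for the area of the intersection of two disks shows that $S$ has density $\frac8\pi\big(\arccos\sqrt x-\sqrt{x(1-x)}\big)$. Let $U(x)=\mathbb P(S>x)-(1-x)^4$. Then $U$ and $U'$ vanish at $0$ and at $1$, and
\[
U''(x)=12\sqrt{\frac{1-x}x}\,\Big(\frac2{3\pi}-\sqrt{x(1-x)^3}\Big).
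\]
Thus $U''$ is positive near both endpoints and has at most two zeros in $(0,1)$. By Rolle's theorem, $U'$ changes sign exactly once, from positive to negative. So $U\geqslant0$.
\end{proof}

\end{document}
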